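\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A convex projective 4-manifold from a slice of the cube]{A small convex projective 4-manifold\\ from a slice of the cube}
\author{Claude}
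\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Marquis and Riolo obtained a closed convex projective 4-manifold of Euler characteristic $12$ by Dehn filling a cusped hyperbolic 4-manifold along a path of cone-manifolds. We give a short proof of their theorem, based on a polytope that becomes a hyperplane section of the 5-cube in logarithmic coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Convex projective geometry contains hyperbolic geometry but is less rigid, and it allows some Dehn fillings to be geometrised in dimensions greater than three. Let $\Omega\subset\R\mathbb{P}^n$ be open and \emph{properly convex}, that is, convex and bounded in an affine chart. The quotient of $\Omega$ by a properly discontinuous group $\Gamma<\mathrm{PGL}_{n+1}\R$ is a \emph{convex projective orbifold}, and a \emph{convex projective manifold} if the action is free. Ellipsoids give the complete hyperbolic manifolds.

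\medskip

This paper contains a simpler proof of the following result.

\begin{theointro}[Lee, Marquis and Riolo \cite{LMR}]\label{thm:main}
There are a closed orientable convex projective $4$-manifold $X$ and a union $\Sigma\subset X$ of ten disjoint totally geodesic $2$-tori $T_1,\ldots,T_{10}$ with the following properties.
\begin{enumerate}
\item\label{A:hyp} The manifold $M=X\sm\Sigma$ carries a complete hyperbolic structure $\sigma_0$ of finite volume.
\item\label{A:chi} We have $\chi(X)=\chi(M)=12$.
\item\label{A:six} In a suitable maximal cusp section of $M$, all the filling curves have length $6$.
\item\label{A:rel} There is a second family $T'_1,\ldots,T'_{10}$ of disjoint totally geodesic $2$-tori in $X$, transverse to all the $T_i$, and $\pi_1X$ is hyperbolic relative to the twenty rank-$2$ abelian subgroups $\pi_1T_i$, $\pi_1T'_i$.
\item\label{A:cone} There is an analytic path of projective cone-manifold structures $\sigma_\theta$ on $X$, with singular locus $\Sigma$ and cone angle $\theta\in(0,2\pi)$. It tends to $\sigma_0$ as $\theta\to0$, and to the convex projective structure $\sigma_{2\pi}$ of $X$ as $\theta\to2\pi$.
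\item\label{A:orb} For every integer $m\geq1$, the structure $\sigma_{2\pi/m}$ underlies a convex projective orbifold $\Omega_m/\Gamma_m$. If $m\geq2$, then $\Gamma_m$ is hyperbolic relative to the ten rank-$2$ abelian subgroups $\pi_1T_i$.
\end{enumerate}
\end{theointro}

Here \emph{totally geodesic} means locally a projective subspace, and the \emph{filling curves} are the simple closed geodesics of the flat cusp section that bound discs in $X$. In item \eqref{A:orb}, $\pi_1T_i$ is understood in the orbifold sense: it is the stabiliser in $\Gamma_m$ of a lift of $T_i$, and is isomorphic to $\Z^2\times\Z/m$. (The finite factor cannot be dropped, since an infinite peripheral subgroup contains its centraliser.)

\subsection*{Cone-manifolds and Dehn filling}

Item \eqref{A:cone} is a four-dimensional counterpart of Thurston's hyperbolic Dehn filling \cite{T}. Analyticity means that the holonomy of each element of $\pi_1M$ is an analytic function of $\theta$. At both ends of the path, we show that the holonomy converges and that the developing maps of $M$ converge uniformly on compact sets.

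Convex projective Dehn filling was introduced by Choi, Lee and Marquis \cite{CLM}, who applied it to Coxeter orbifolds and their finite covers. Theorem \ref{thm:main} makes their method effective, using a hyperbolic building block of Kolpakov and Slavich \cite{KS}. Riolo, Seppi and Slavich \cite{RSS} have since realised every positive even integer as the Euler characteristic of a closed orientable convex projective 4-manifold. Their examples are glued from hyperbolic pieces along hypersurfaces, and do not yield Theorem \ref{thm:main}.

\subsection*{New features of the proof}

The heart of \cite{LMR} is a path of mirror polytopes with ten facets. It is encoded there by a $10\times10$ Cartan matrix of rational functions, whose rank is $5$ by a long computation that is not reproduced. A realisation theorem of Vinberg then provides a polytope, and its faces are recovered from two more theorems of Vinberg and a comparison of posets.

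We write the polytope down instead. For $0<\lambda<1<\mu$, it is given in homogeneous coordinates by
\begin{equation}\label{eq:P}
\lambda z_{i-1}\leq z_i\leq\mu z_{i-1},\qquad i\in\Z/5,
\end{equation}
and the $(-1)$-eigenvectors of its ten reflections are the cyclic shifts of
$$(1,\mu,\mu^2,\mu^3,\mu^4)\quad\text{and}\quad(1,\lambda,\lambda^2,\lambda^3,\lambda^4).$$
There is then no rank to compute and no realisation theorem to apply. The logarithms of the ratios $z_i/z_{i-1}$ identify the polytope with a slice of a cube, which shows its faces, and each dihedral angle is found by a single multiplication.

We also perform the gluing in one step, through an action on $72$ points. One lemma on this action describes the tori, the cusps and the peripheral subgroups. The Euler characteristic and the lengths of the filling curves, which \cite{LMR} derives from \cite{KS}, are computed directly. Apart from standard facts, we quote only the Tits--Vinberg theorem on reflection groups and Caprace's criterion for relative hyperbolicity. Both are also used in \cite{LMR}.

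\subsection*{On the proof}

The manifold and the deformation are those of \cite{LMR} (see Remark \ref{rem:same}), and so is the plan: deform the ideal rectified 4-simplex to a bitruncated one, then glue $72$ copies. The gluing is based on the edge colouring of the complete graph $K_6$ used in \cite{KS}, where the rectified simplex already appears as a slice of the cube. In the coordinates $\log z_i$, our polytope is a real version of the alcoved model of the hypersimplex studied by Lam and Postnikov \cite{LP}. Our contribution is the observation that the exponential of this model is the required mirror polytope, and the proof that follows from it.

\subsection*{Structure of the paper}

Section \ref{sec:prelim} collects the definitions, the quoted theorems and the facts we need on slices of the cube. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

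We work in the sphere $\Sb^n$ of rays of $\R^{n+1}$, and write $\Sb(U)$ for the set of rays in a cone $U$. A properly convex domain of $\Sb^n$ and its automorphism group inject into $\R\mathbb{P}^n$ and $\mathrm{PGL}_{n+1}\R$. The dihedral group of order $2p$ is denoted by $D_p$.

\subsection{Projective cone-manifolds}

Let $E_\theta$ be the Euclidean 2-dimensional cone of total angle $\theta>0$, with apex $0$. The space of rays
$$Z_\theta=\Sb(\R^3\times E_\theta)$$
has two strata, the \emph{singular locus} $\Sb(\R^3\times\{0\})$ and its complement. Both are projective manifolds. This is the model written $\Sb^2*C_\theta$ in \cite{LMR}.

A \emph{projective cone-manifold structure} on a 4-manifold, singular along a surface $\Sigma$ with cone angle $\theta$, is an atlas with values in $Z_\theta$ in which $\Sigma$ corresponds to the singular locus and the transition maps are projective on each stratum. As $Z_{2\pi}=\Sb^4$, for $\theta=2\pi$ this is a projective structure in which $\Sigma$ is totally geodesic.

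\subsection{Mirror polytopes}\label{sec:mirror}

Let $P=\Sb(\{f_s\geq0\text{ for all }s\in S\})$ be a properly convex polytope with non-empty interior, where each linear form $f_s$ cuts out a facet $F_s$. It becomes a \emph{mirror polytope} once we choose vectors $v_s$, the \emph{poles}, such that $f_s(v_s)<0$ and such that, for $s\neq t$, the numbers $f_s(v_t)$ and $f_t(v_s)$ are both positive or both zero. We set
$$r_s(z)=z-2\,\frac{f_s(z)}{f_s(v_s)}\,v_s,\qquad c(s,t)=\frac{f_s(v_t)\,f_t(v_s)}{f_s(v_s)\,f_t(v_t)}.$$
The reflections $r_s$ and the numbers $c(s,t)$ do not change when forms and poles are multiplied by positive constants.

If $c(s,t)=\cos^2\beta$ with $\beta\in(0,\pi/2]$, we call $\beta$ the \emph{dihedral angle} between $F_s$ and $F_t$. In this case we can rescale so that $f_s(v_s)=f_t(v_t)=-1$ and $f_s(v_t)=f_t(v_s)=\cos\beta$. Give the plane spanned by $v_s,v_t$ the inner product in which they are unit vectors with product $-\cos\beta$. On this plane, $\{f_s,f_t\geq0\}$ is then a sector of angle $\beta$, and $r_s,r_t$ are the orthogonal reflections in its sides.

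\subsection{Coxeter polytopes}\label{sec:coxeter}

A mirror polytope is a \emph{Coxeter polytope} if for all $s\neq t$ either $c(s,t)=\cos^2(\pi/m_{st})$ with an integer $m_{st}\geq2$, or $c(s,t)\geq1$, in which case $m_{st}=\infty$. Let $W$ be the Coxeter group with generating set $S$ and exponents $m_{st}$. We write $W_U$ for the subgroup generated by $U\subset S$, and $W_y$ for the subgroup generated by the $s$ with $y\in F_s$.

If $Y$ is a space with closed subsets $F_s$ and $\Vc$ is a set with a right action of $W$, we put
$$Y[\Vc]=(\Vc\times Y)/\!\sim,\qquad\text{where }(c,y)\sim(cs,y)\text{ for }y\in F_s.$$

\begin{theorem}[Tits, Vinberg {\cite[Theorems 1 and 2]{V}}]\label{thm:vinberg}
Let $P\subset\Sb^n$ be a Coxeter polytope such that $W_y$ is finite for every vertex $y$. Then $s\mapsto r_s$ embeds $W$ in $\mathrm{SL}^\pm_{n+1}\R$, the set $\Omega=W\cdot P$ is open and convex, $W$ acts properly discontinuously on $\Omega$, and $(\gamma,y)\mapsto\gamma y$ induces a homeomorphism $P[W]\to\Omega$.
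\end{theorem}

We also use the classical hyperbolic version \cite[Chapter 7]{Rat}. For a finite-volume Coxeter polytope in $\Hb^n$, with its ideal vertices removed, the same conclusions hold with $\Omega=\Hb^n$. The cusps of $\Hb^n/W$ correspond to the ideal vertices $y$, and their groups are the $W_y$.

In both cases, suppose that $W$ acts transitively on $\Vc$, and let $\Gamma$ be the stabiliser of $c_0\in\Vc$. Then $\gamma y\mapsto(c_0\gamma,y)$ identifies $\Omega/\Gamma$ with $P[\Vc]$, and the local group of this orbifold at $(c,y)$ is the stabiliser of $c$ in $W_y$.

\subsection{Relative hyperbolicity}\label{sec:relhyp}

We refer to \cite{H} for the definitions. Suppose that $G$ is hyperbolic relative to finitely many infinite subgroups $H_i$, and that $\Gamma<G$ has finite index. Restricting a cusp uniform action shows that $\Gamma$ is hyperbolic relative to the groups $\Gamma\cap gH_ig^{-1}$, with one $g$ for each double coset in $\Gamma\backslash G/H_i$.

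In a Coxeter system $(W,S)$, a subset $J\subset S$ is \emph{spherical} if $W_J$ is finite. We denote by $J^\perp$ the set of elements of $S\sm J$ that commute with all of $J$.

\begin{theorem}[Caprace {\cite[Erratum, Theorem A$'$]{C}}]\label{thm:caprace}
Let $S$ be finite and let $\Tc$ be a family of subsets of $S$. Then $W$ is hyperbolic relative to $\{W_U\}_{U\in\Tc}$ if and only if:
\begin{enumerate}
\item[(a)] each irreducible affine subset with at least three elements lies in a member of $\Tc$, and so does $J_1\cup J_2$ whenever $J_1$ and $J_2\subset J_1^\perp$ are irreducible and non-spherical;
\item[(b)] distinct members of $\Tc$ have spherical intersection;
\item[(c)] if $J\subset U\in\Tc$ with $J$ irreducible and non-spherical, then $J^\perp\subset U$.
\end{enumerate}
\end{theorem}

\subsection{The rectified and bitruncated 4-simplices}\label{sec:cube}

From now on, coordinates of $\R^5$ are indexed by $\Z/5$, and $e_i$ is the standard basis. For $2\leq h<3$, let
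$$Q_h=\Big\{u\in[0,1]^5\ \Big|\ \sum u_i=h\Big\},\qquad F_i=\{u_i=0\},\qquad F'_i=\{u_i=1\}.$$
The \emph{rectified simplex} $Q_2$ is the convex hull of the ten points $e_i+e_j$, $i\neq j$. For $2<h<3$ we get the \emph{bitruncated simplex}. A point of it has at most two coordinates equal to $0$ and at most two equal to $1$, and every such pattern occurs. Hence it is a simple polytope, whose vertices are the intersections $F'_i\cap F'_j\cap F_k\cap F_l$ with $i,j,k,l$ distinct.

For each pair $I=\{i,j\}$, the \emph{filling ridge} $\Delta_I=F'_i\cap F'_j$ is a triangle with sides on the three facets $F_k$, $k\notin I$. The ten filling ridges are disjoint. The same holds for the triangles $\Delta'_I=F_i\cap F_j$, with the two kinds of facets exchanged.

Let $Q_h^\circ$ be the set of points of $Q_h$ with at most one coordinate equal to $1$. It is the complement of the filling ridges if $h>2$, and of the vertices if $h=2$. We fix $Q=Q_{5/2}$ and $Q^\circ=Q^\circ_{5/2}$.

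\begin{lemma}\label{lem:flow}
There are diffeomorphisms of manifolds with corners $\phi_h\colon Q\to Q_h$, for $2<h<3$, and $\phi_2\colon Q^\circ\to Q_2^\circ$, which respect the labels of the facets. The map $(h,u)\mapsto\phi_h(u)$ is analytic on $(2,3)\times Q$ and on $[2,3)\times Q^\circ$.
\end{lemma}

\begin{proof}
The flow $\dot u_i=u_i(1-u_i)$ preserves each open face of the cube. Take a point that is not a vertex of the cube, with $n_0$ coordinates equal to $0$ and $n_1$ equal to $1$. Along its orbit, $\sum u_i$ has positive derivative and ranges over $(n_1,5-n_0)$. So the orbit meets $Q_h$, for $2<h<3$, exactly when $n_0,n_1\leq2$, and it meets $Q_2^\circ$ exactly when $n_0\leq2$ and $n_1\leq1$. It does so once and transversely. Define $\phi_h$ by following the orbits, and apply the implicit function theorem.
\end{proof}

\subsection{The ideal hyperbolic rectified 4-simplex}\label{sec:R}

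For $p\in\{3,4,\ldots,\infty\}$, let $W_p$ be the Coxeter group generated by the set $S$ of ten involutions $s_i,s'_i$, with the relations
$$(s_is_j)^3=(s_is'_j)^2=(s'_is'_j)^p=1\qquad(i\neq j).$$
The last relation is omitted if $p=\infty$. The generators $s_i,s'_i$ correspond to the facets $F_i,F'_i$. For a pair $I\subset\Z/5$, put
$$U_I=\{s'_i\mid i\in I\}\cup\{s_k\mid k\notin I\},\qquad U'_I=\{s_i\mid i\in I\}\cup\{s'_k\mid k\notin I\}.$$

The form $\langle x,x'\rangle=2\sum x_ix'_i-(\sum x_i)(\sum x'_i)$ has signature $(4,1)$. We take $\Hb^4=\{\langle x,x\rangle=-1,\ \sum x_i>0\}$ and regard it as a subset of $\Sb^4$. Let $R$ be the polytope $\{x_i\geq0,\ y_i\geq0\}$, where the forms $y_i$ and the poles $v_i$, $v'_i$ of $x_i$, $y_i$ are
\begin{equation}\label{eq:R}
y_i=-x_i+\sum_{j\neq i}x_j,\qquad v_i=-2e_i+\sum_{j\neq i}e_j,\qquad v'_i=e_i.
\end{equation}
In the chart $\sum x_i=2$ we have $R=Q_2$. The vertices $\nu_I=e_i+e_j$, $I=\{i,j\}$, are light-like, so $R$ is an ideal polytope and $R^\circ=R\cap\Hb^4$ is identified with $Q_2^\circ$.

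Since $\langle\cdot,v_i\rangle=-6x_i$ and $\langle\cdot,v'_i\rangle=-y_i$, the reflections
\begin{equation}\label{eq:Rrefl}
r_i(x)=x+x_iv_i,\qquad r'_i(x)=x+2y_i(x)\,e_i
\end{equation}
are hyperbolic isometries. For $i\neq j$, we read from \eqref{eq:R} that
$$c(s_i,s_j)=\tfrac14,\qquad c(s_i,s'_j)=0,\qquad c(s'_i,s'_j)=1,\qquad c(s_i,s'_i)=3.$$
Thus $R$ is a finite-volume hyperbolic Coxeter polytope with group $W_\infty$, and the stabiliser of $\nu_I$ is generated by $U_I$.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We deform $R$ in Section \ref{sec:deform} and study the resulting groups in Section \ref{sec:Wp}. Sections \ref{sec:M} and \ref{sec:X} construct $M$ and $X$, and Section \ref{sec:cone} constructs the path $\sigma_\theta$ and concludes.

\subsection{Deforming the rectified 4-simplex}\label{sec:deform}

The main step is the following.

\begin{proposition}\label{prop:path}
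For $\alpha\in(0,\pi/2)$ there are a mirror polytope $P_\alpha\subset\Sb^4$ and a diffeomorphism $d_\alpha\colon Q\to P_\alpha$ of manifolds with corners, taking facets to facets, such that:
\begin{enumerate}
\item for $i\neq j$, the dihedral angles at $F_i\cap F_j$, $F_i\cap F'_j$ and $F'_i\cap F'_j$ are $\pi/3$, $\pi/2$ and $\alpha$ respectively, while $c(s_i,s'_i)>1$;
\item no subspace of $\R^5$ other than $0$ and $\R^5$ is invariant under all the reflections;
\item the reflections and $d_\alpha$ depend analytically on $\alpha$;
\item as $\alpha\to0$, the reflections converge to those of $R$, and $d_\alpha$ converges uniformly on compact subsets of $Q^\circ$ to the diffeomorphism $d_0=\phi_2\colon Q^\circ\to R^\circ$.
\end{enumerate}
\end{proposition}

We need two lemmas. Let $a,b>0$ be such that $h=5a/(a+b)$ lies in $(2,3)$. Equivalently, both $4b-a$ and $4a-b$ exceed $a+b$. Put $\lambda=e^{-2a}$, $\mu=e^{2b}$ and
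$$x_i(z)=z_i-\lambda z_{i-1},\qquad y_i(z)=\mu z_{i-1}-z_i.$$
Let $P(a,b)=\Sb(\{x_i\geq0,\ y_i\geq0\})$, which is the polytope \eqref{eq:P}. As poles of $x_i$ and $y_i$ we take, respectively,
$$v_i=\sum_{k=0}^4\mu^ke_{i+k},\qquad v'_i=\sum_{k=0}^4\lambda^ke_{i+k}.$$

\begin{lemma}\label{lem:model}
These data define a mirror polytope, and the functions
$$u_i=\frac{1}{2(a+b)}\log\frac{z_i}{\lambda z_{i-1}}$$
map it diffeomorphically onto $Q_h$, with $\{x_i=0\}$ going to $F_i$ and $\{y_i=0\}$ to $F'_i$. Moreover $c(s_i,s'_i)>1$ and, for $i\neq j$, we have $c(s_i,s'_j)=0$ and
\begin{equation}\label{eq:angles}
\begin{aligned}
\sqrt{c(s_i,s_j)}&=\frac{\mu^{3/2}(\mu-\lambda)}{\lambda\mu^4-1}=\frac{\sinh(a+b)}{\sinh(4b-a)},\\
\sqrt{c(s'_i,s'_j)}&=\frac{\lambda^{3/2}(\mu-\lambda)}{1-\mu\lambda^4}=\frac{\sinh(a+b)}{\sinh(4a-b)}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
On $P(a,b)$ all the $z_i$ are non-negative, because $x_i+y_i=(\mu-\lambda)z_{i-1}$. They are then all positive, because $z_i\geq\lambda z_{i-1}$. A positive ray is determined by its five ratios $z_i/z_{i-1}$, whose only constraint is that their product is $1$. So $u$ is a diffeomorphism from the open positive simplex to the hyperplane $\sum u_i=h$. It turns \eqref{eq:P} into $0\leq u_i\leq1$.

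For $k=1,\ldots,4$, the forms take the following values on the poles:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & x_i & x_{i+k} & y_i & y_{i+k}\\ \hline
v_i & 1-\lambda\mu^4 & \mu^{k-1}(\mu-\lambda) & \mu^5-1 & 0\\
v'_i & 1-\lambda^5 & 0 & \mu\lambda^4-1 & \lambda^{k-1}(\mu-\lambda)
\end{array}
\end{equation}
The signs are the required ones, since $\lambda\mu^4>1>\mu\lambda^4$. The zeros give $c(s_i,s'_j)=0$, and
$$c(s_i,s'_i)=\frac{\mu^5-1}{\lambda\mu^4-1}\cdot\frac{1-\lambda^5}{1-\mu\lambda^4}>1$$
because both factors exceed $1$. Finally, the product
$$x_{i+k}(v_i)\,x_i(v_{i+k})=\mu^{k-1}\mu^{4-k}(\mu-\lambda)^2=\mu^3(\mu-\lambda)^2$$
does not depend on $k$, and likewise $y_{i+k}(v'_i)\,y_i(v'_{i+k})=\lambda^3(\mu-\lambda)^2$. This gives \eqref{eq:angles}.
\end{proof}

\begin{lemma}\label{lem:solve}
There are positive analytic functions $a,b$ of $\alpha\in(0,\pi/2)$ such that $2<h<3$ and
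$$\sinh(4b-a)=2\sinh(a+b),\qquad\sinh(4a-b)=\frac{\sinh(a+b)}{\cos\alpha}.$$
As $\alpha\to0$, we have $a,b\to0$ and $h\to2$.
\end{lemma}

\begin{proof}
For $\kappa>1$ and $w\geq0$, let $g_\kappa(w)=\arsinh(\kappa\sinh w)$. Since
$$g_\kappa'(w)^2=1+\frac{\kappa^2-1}{1+\kappa^2\sinh^2w},$$
the derivative $g'_\kappa$ decreases strictly from $\kappa$ to $1$. Take $\kappa=1/\cos\alpha$. The function
$$G_\alpha(w)=g_2(w)+g_\kappa(w)-3w$$
vanishes at $0$, and its derivative decreases strictly from $\kappa-1>0$ to $-1$. It therefore has exactly one positive zero $w=w(\alpha)$. This zero is simple, so it is analytic in $\alpha$.

Define $5a=w+g_\kappa(w)$ and $5b=w+g_2(w)$. Then $a+b=w$, so $4a-b=g_\kappa(w)$ and $4b-a=g_2(w)$. These are the required equations. Both numbers exceed $w$, whence $2<h<3$.

Fix $\varepsilon>0$. As $\alpha\to0$, the value $G_\alpha(\varepsilon)$ tends to $g_2(\varepsilon)-2\varepsilon$, which is negative because $2\sinh\varepsilon<\sinh2\varepsilon$. Thus $w\to0$. Also $h=1+g_\kappa(w)/w<1+\kappa$, so $h\to2$.
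\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Take $P(a,b)$ with $a,b$ as in Lemma \ref{lem:solve}, and let $d_\alpha=u^{-1}\circ\phi_h$. By \eqref{eq:table}, the $x_i$ are coordinates on $\R^5$, and both $(v_i)$ and $(v'_i)$ are bases. We define $P_\alpha$ as $P(a,b)$ written in the coordinates $x_i$. Items (1) and (3) follow from Lemmas \ref{lem:flow}, \ref{lem:model} and \ref{lem:solve}.

A non-zero invariant subspace contains a vector on which some $x_i$ does not vanish, and so it contains $v_i$. As $x_j(v_i)\neq0$ for all $j$, it contains every $v_j$. This proves (2).

Now let $e_i$ denote the standard basis for the coordinates $x_i$. By \eqref{eq:table} and \eqref{eq:angles}, up to positive factors we have
$$y_i=-\frac{\lambda^{3/2}}{\cos\alpha}\,x_i+\sum_{k=1}^4\lambda^{k-1}x_{i-k},\qquad v_i=-2\mu^{3/2}e_i+\sum_{k=1}^4\mu^{k-1}e_{i+k},\qquad v'_i=e_i.$$
When $\alpha\to0$ we have $\lambda,\mu\to1$, so these expressions tend to \eqref{eq:R} and the reflections converge. The point with logarithmic coordinates $u$ has
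$$x_i=\lambda z_{i-1}\big(e^{2(a+b)u_i}-1\big).$$
If we normalise by $z_0=1$, then all the $z_i$ tend uniformly to $1$ by \eqref{eq:P}. Hence $x_i/(2a+2b)-u_i$ tends uniformly to $0$. Since $h\to2$, Lemma \ref{lem:flow} gives (4).
\end{proof}

We record the shape of $P_\alpha$ at a vertex $F'_i\cap F'_j\cap F_k\cap F_l$. Let $L$ be the line spanned by the vertex, and put $E=\mathrm{span}(v_k,v_l)$ and $E'=\mathrm{span}(v'_i,v'_j)$. The forms $x_k,x_l$ are coordinates on $E$ and vanish on $L+E'$. The forms $y_i,y_j$ are coordinates on $E'$ and vanish on $L+E$. By Section \ref{sec:mirror},
\begin{equation}\label{eq:vertex}
\R^5=L\oplus E\oplus E',\qquad\{x_k,x_l,y_i,y_j\geq0\}=L\times C\times C',
\end{equation}
where $C\subset E$ and $C'\subset E'$ are Euclidean sectors of angles $\pi/3$ and $\alpha$. Each of the four reflections is the orthogonal reflection in a side of one sector, and is trivial on the other two summands. In particular the relations of $W_\infty$ hold, and $s\mapsto r_s$ defines a representation $\rho_\alpha\colon W_\infty\to\mathrm{SL}^\pm_5\R$.

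\begin{remark}\label{rem:same}
The parameter of \cite[Section 3.1]{LMR} is $t=\mu^{-5/2}$. Indeed, the Cartan matrix of our five facets $F_i$ has $(i+k,i)$-entry $-\mu^{k-5/2}$, and a diagonal conjugation turns it into the corresponding block of the matrix $C_t$ of \cite{LMR}. We do not use this comparison.
\end{remark}

\subsection{The Coxeter group $W_p$}\label{sec:Wp}

For each integer $p\geq3$, the polytope $P_{\pi/p}$ is a Coxeter polytope with group $W_p$.

\begin{proposition}\label{prop:convex}
The translates of $P_{\pi/p}$ under $W_p$ tile a properly convex domain.
\end{proposition}

\begin{proof}
The vertex groups are $D_3\times D_p$, so Theorem \ref{thm:vinberg} gives a convex domain $\Omega$. The largest linear subspace in the closed cone over $\Omega$ is invariant, so it is $0$ or $\R^5$ by Proposition \ref{prop:path}(2). In the second case $\Omega=\Sb^4$, on which the infinite group $W_p$ cannot act properly. Hence $\Omega$ is properly convex.
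\end{proof}

\begin{proposition}\label{prop:relhyp}
For $4\leq p<\infty$, the group $W_p$ is hyperbolic relative to the ten subgroups generated by the sets $U_I$. The group $W_3$ is hyperbolic relative to the twenty subgroups generated by the sets $U_I$ and $U'_I$.
\end{proposition}

\begin{proof}
We check the conditions of Theorem \ref{thm:caprace}. The minimal non-spherical subsets $J\subset S$ are the pairs $\{s_i,s'_i\}$, the triples of unprimed generators and the triples of primed generators. Indeed, a set containing none of these lies in a set of type $D_3\times D_p$. For a pair, $J^\perp$ is empty. For a triple, $J^\perp$ consists of the two generators of the other kind with the two remaining indices. So $J^\perp$ is always spherical, and the second half of (a) is vacuous.

An irreducible affine diagram with at least three nodes has no label $\infty$. In our case its nodes are therefore all of one kind, so it is a complete graph, and hence of type $\widetilde A_2$. Such subsets are the unprimed triples and, if $p=3$, the primed triples. Our family consists of the sets $U=J\cup J^\perp$ for these triples $J$, which proves (a). In such a set $U$, the triple $J$ is the only irreducible non-spherical subset, and it determines $U$. This gives (b) and (c).
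\end{proof}

\subsection{The cusped hyperbolic manifold}\label{sec:M}

Consider the complete graph on $K=\Z/5\cup\{\infty\}$. Give the colour $i\in\Z/5$ to the edge $\{i,\infty\}$ and to the edges $\{q,2i-q\}$, $q\in\Z/5\sm\{i\}$. Each colour is a perfect matching, and defines an involution $\tau_i$ of $K$.

The edges of two given colours form even cycles of length at least four that cover six vertices, so they form a hexagon. The edges of the other three colours contain a triangle, on alternate vertices of this hexagon.

Let the generators act on the $72$-element set $\Vc=K\times K\times\{\pm1\}$ by
$$(q,q',\varepsilon)\,s_i=(\tau_iq,\,q',\,-\varepsilon),\qquad(q,q',\varepsilon)\,s'_i=(q,\,\tau_iq',\,-\varepsilon).$$
Because of the hexagons, $\langle\tau_i,\tau_j\rangle\cong D_3$ acts simply transitively on $K$ for $i\neq j$. So we have an action of $W_3$, and hence of $W_{3m}$ for each $m\in\{1,2,\ldots,\infty\}$. Fix $c_0\in\Vc$, and let $\Gamma_m<W_{3m}$ be its stabiliser.

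\begin{lemma}\label{lem:action}
Let $I=\{i,j\}$ be a pair.
\begin{enumerate}
\item For distinct $k,l\notin I$, the subgroup $\langle s_k,s_l,s'_i,s'_j\rangle\cong D_3\times D_3$ of $W_3$ acts freely on $\Vc$.
\item The subgroup $W_{U_I}$ of $W_{3m}$ acts transitively on $\Vc$, and
$$\Gamma_m\cap W_{U_I}=\Lambda_I\times\langle(s'_is'_j)^3\rangle,$$
where $\Lambda_I\cong\Z^2$ is a lattice of translations in the Euclidean triangle group $A_I=\langle s_k\mid k\notin I\rangle$.
\end{enumerate}
For $m=1$, item \textup{(2)} also holds with the two kinds of generators exchanged.
\end{lemma}

\begin{proof}
The group in (1) acts simply transitively on $K\times K$, and so freely on $\Vc$.

We have $W_{U_I}=A_I\times\langle s'_i,s'_j\rangle$, and this group is transitive on $K\times K$ as well. A triangle with colours outside $I$ gives a word of length three in $A_I$ which fixes a point of $K\times K$ and changes $\varepsilon$. This proves transitivity on $\Vc$.

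Write $c_0=(q,q',\varepsilon)$. An element $(g,g')$ fixes $c_0$ if and only if $g$ fixes $q$, $g'$ fixes $q'$, and the total length is even. The second condition means that $g'\in\langle(s'_is'_j)^3\rangle$, and then $g'$ is even. So the stabiliser is the stated product, where $\Lambda_I$ is the group of even elements of $A_I$ that fix $q$. This group has finite index in $A_I$ and preserves the orientation of the plane. It contains no non-trivial rotation, since a rotation is conjugate into some $\langle s_k,s_l\rangle$, which acts freely on $K$. Hence it is a lattice of translations. The last assertion follows by symmetry.
\end{proof}

We define $M=\Hb^4/\Gamma_\infty=R^\circ[\Vc]$.

\begin{proposition}\label{prop:M}
The space $M$ is a complete finite-volume hyperbolic manifold with ten cusps, one for each pair $I=\{i,j\}$. It has a maximal cusp section in which the component $I$ is the metric product of a flat $2$-torus with group $\Lambda_I$ and a circle of length $6$ representing $(s'_is'_j)^3$.
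\end{proposition}

\begin{proof}
For $y\in R^\circ$, the group $W_y$ lies in some $\langle s_k,s_l,s'_i\rangle$ with $i,k,l$ distinct, so it acts freely on $\Vc$ by Lemma \ref{lem:action}(1). Thus $M$ is a manifold, which covers the orbifold $R$ with degree $72$. By Lemma \ref{lem:action}(2), exactly one cusp lies over each vertex $\nu_I$, and its group is $\Lambda_I\times\langle(s'_is'_j)^3\rangle$.

To each vector $\nu$ in the $W_\infty$-orbit of some $\nu_I$, attach the horoball
$$B_\nu=\{x\in\Hb^4\mid-\langle x,\nu\rangle<1\}.$$
Recall that the signed distance between two such horoballs with distinct centres is $\log(-\langle\nu,\nu'\rangle/2)$. The reflections \eqref{eq:Rrefl} preserve $\Z^5$ and the parity of the sum of the coordinates. So the vectors $\nu$ are primitive and have even sum. It follows that distinct ones are not proportional, and that their product is a negative even integer. The horoballs are therefore disjoint. Each of them is tangent to another, because $\langle e_i+e_j,e_i+e_k\rangle=-2$ for distinct $i,j,k$. They thus define a maximal cusp section of $M$.

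The horosphere $\partial B_{\nu_I}$ is a Euclidean affine space over $\nu_I^\perp/\R\nu_I$. Since $e_i$ is a unit vector in $\nu_I^\perp$, the function $y_i=-\langle\cdot,e_i\rangle$ is affine on it, with unit gradient. Moreover $y_i+y_j=-\langle\cdot,\nu_I\rangle=1$ there. So the mirrors of $s'_i$ and $s'_j$ are parallel planes at distance $1$, and $(s'_is'_j)^3$ is a translation of length $6$ orthogonal to them. The mirrors of $A_I$ are orthogonal to these planes, so $\Lambda_I$ translates along them.
\end{proof}

\subsection{Topology of the filling}\label{sec:X}

Let $X=Q[\Vc]$. Let $T_I$ and $T'_I$ be the images in $X$ of $\Vc\times\Delta_I$ and $\Vc\times\Delta'_I$, and put $\Sigma=\bigcup T_I$. The map $d_0$ identifies $X\sm\Sigma=Q^\circ[\Vc]$ with $M$, and $d_\alpha$ identifies $X$ with $P_\alpha[\Vc]$.\footnote{These identifications are diffeomorphisms on each tile. In dimension four, smooth manifolds related by a piecewise smooth homeomorphism are diffeomorphic \cite{Ce,Mu}, so we do not distinguish the resulting smooth structures.} For finite $m$, let $\Omega_m$ be the properly convex domain tiled by $P_{\pi/(3m)}$. By Section \ref{sec:coxeter},
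\begin{equation}\label{eq:orb}
X=P_{\pi/(3m)}[\Vc]=\Omega_m/\Gamma_m.
\end{equation}

\begin{proposition}\label{prop:X}
The space $X=\Omega_1/\Gamma_1$ is a closed orientable convex projective manifold, and $\chi(X)=\chi(M)=12$. The $T_I$ are ten disjoint $2$-tori, and so are the $T'_I$. Their groups are
$$\pi_1T_I=\Gamma_m\cap W_{U_I}\cong\Z^2\times\Z/m,\qquad\pi_1T'_I=\Gamma_1\cap W_{U'_I}\cong\Z^2,$$
in $\Gamma_m$ and in $\Gamma_1$ respectively.
\end{proposition}

\begin{proof}
The group $\Gamma_1$ acts freely by Lemma \ref{lem:action}(1), and the coordinate $\varepsilon$ orients the tiles coherently. A face of $Q$ whose group in $W_3$ has order $n$ contributes $72/n$ cells to $X$. The polytope $Q$ has $10$ facets, $20$ right-angled ridges, $20$ other ridges, $60$ edges and $30$ vertices. Hence
$$\chi(X)=72\Big(1-\frac{10}{2}+\frac{20}{4}+\frac{20}{6}-\frac{60}{12}+\frac{30}{36}\Big)=12.$$

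The $T_I$ are disjoint because the $\Delta_I$ are. The triangles of $T_I$ are indexed by the orbits of $\langle s'_i,s'_j\rangle$ in $\Vc$, and by Lemma \ref{lem:action}(2) these orbits form the $A_I$-set $\Lambda_I\backslash A_I$. So $T_I$ is the quotient by $\Lambda_I$ of $\Delta_I[A_I]$, which is the plane with its tiling by equilateral triangles. Thus $T_I$ is a torus. Its lift $A_I\cdot\Delta_I\subset\Omega_m$ has stabiliser $W_{U_I}$ in $W_{3m}$, which gives $\pi_1T_I$. The argument for $T'_I$ is symmetric. Finally, $\chi(M)=\chi(X)-\chi(\Sigma)=12$.
\end{proof}

The inclusion $M\subset X$ induces the restriction to $\Gamma_\infty$ of the projection $W_\infty\to W_3$. On the group of the cusp $I$, its kernel is exactly $\langle(s'_is'_j)^3\rangle$. This element is a meridian of $T_I$, since it crosses in turn the six tiles around a triangle of $T_I$. So the filling curves are precisely the circle factors in Proposition \ref{prop:M}, and they have length $6$.

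\subsection{Cone-manifold structures on the filling}\label{sec:cone}

Fix $\alpha\in(0,\pi/2)$, put $\theta=6\alpha$, and view $X$ as $P_\alpha[\Vc]$. Given a vertex $F'_i\cap F'_j\cap F_k\cap F_l$ of $P_\alpha$, let $N$ be the complement in $P_\alpha$ of the six other facets. These sets $N$ form an open cover of $P_\alpha$. By \eqref{eq:vertex}, $N$ is an open subset of $\Sb(L\times C\times C')$.

By Lemma \ref{lem:action}(1), each component of the preimage of $N$ in $X$ consists of $6\times6$ copies of $N$, glued as the chambers of $D_3\times D_3$. Six copies of $C$ make up the plane $E$, and six copies of $C'$ make up the cone $E_\theta$. The component is thus identified with an open subset of
$$\Sb\big((L\oplus E)\times E_\theta\big)=Z_\theta,$$
and $\Sigma$ corresponds to the singular locus. Each of these charts is projective on the tiles, and continues across a facet $F_s$ by the reflection $r_s$. The transition maps are therefore projective on both strata. This defines a cone-manifold structure $\sigma_\theta$ for every $\theta\in(0,3\pi)$.

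The universal cover of $M$ is $Q^\circ[W_\infty]$. The holonomy of $\sigma_\theta$ on $M$ is the restriction of $\rho_\alpha$ to $\Gamma_\infty$, and the developing map is
$$(\gamma,u)\longmapsto\rho_\alpha(\gamma)\,d_\alpha(u).$$
By Proposition \ref{prop:path}, both depend analytically on $\theta\in(0,3\pi)$, and as $\theta\to0$ they converge to those of the hyperbolic structure $\sigma_0$. For $\theta=2\pi/m$ we have $\alpha=\pi/(3m)$, and the orbifold \eqref{eq:orb} is glued from the same tiles by the same reflections. So $\sigma_{2\pi/m}$ is its underlying cone-manifold structure. In particular $\sigma_{2\pi}$, which is an interior point of the analytic path, is the convex projective structure of $X$.

For $\theta=2\pi$ our charts take values in $\Sb(L\oplus E\oplus E')$. The only tori that meet the chart above are $T_{\{i,j\}}$ and $T'_{\{k,l\}}$, and they appear in it as $\Sb(L\oplus E)$ and $\Sb(L\oplus E')$. Hence all twenty tori are totally geodesic, and the two families are transverse.

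\begin{proof}[Proof of Theorem \ref{thm:main}]
Number the ten pairs $I$ from $1$ to $10$. Items \eqref{A:hyp}, \eqref{A:chi} and \eqref{A:six} were proved in Sections \ref{sec:M} and \ref{sec:X}. We have just proved item \eqref{A:cone}, as well as the geometric assertions in \eqref{A:rel} and \eqref{A:orb}.

It remains to apply Proposition \ref{prop:relhyp} to $W_{3m}$ and pass to the finite-index subgroup $\Gamma_m$. Each peripheral subgroup of $W_{3m}$ is transitive on $\Vc$ by Lemma \ref{lem:action}, so it contributes a single double coset in Section \ref{sec:relhyp}. Thus, for $m\geq2$, the group $\Gamma_m$ is hyperbolic relative to the subgroups $\Gamma_m\cap W_{U_I}$, and $\Gamma_1=\pi_1X$ is hyperbolic relative to the subgroups $\Gamma_1\cap W_{U_I}$ and $\Gamma_1\cap W_{U'_I}$. By Proposition \ref{prop:X}, these are the groups of the tori.
\end{proof}

\end{document}
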